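# Planar Euler flows of finite Lagrangian rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Constantin and Martín classified the planar ideal fluid flows whose labelling maps are harmonic. Up to a translation, such a labelling is a sum of at most four products of a function of time and a function of the label. Saleva and Tuomela classified all flows that are sums of at most four such products, and left open whether longer sums give anything new. We classify the flows that are sums of any finite number of products. In the real-analytic case four products always suffice. In the smooth case this holds locally on a dense open set, but can fail globally. We also extend the Constantin–Martín classification from the Laplacian to every time-independent second-order elliptic operator with smooth real coefficients and no zeroth-order term.

## 1. Introduction

Let $I$ be an interval containing $0$, and let $\Omega\subset\mathbb R^2$ be a connected open set of labels $a=(a_1,a_2)$. We consider maps $X:I\times\Omega\to\mathbb R^2=\mathbb C$ such that $t\mapsto X(t,\cdot)$ is a $C^2$ curve in $C^\infty(\Omega)$. A dot denotes $\partial_t$, and $X_0=X(0,\cdot)$. We call $X$ a *flow* if
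$$J=\det(X_{a_1},X_{a_2}),\qquad H=\dot X_{a_1}\cdot X_{a_2}-X_{a_1}\cdot\dot X_{a_2}$$
are independent of $t$ and $J$ has no zeros. These are the incompressible Euler equations in Lagrangian form [CM, §2]. We do not need $X(t,\cdot)$ to be globally injective.

A flow has *finite rank* if
$$X(t,a)=X_*(t)+\sum_{j=1}^k v_j(a)E_j(t),\qquad v_j(a)\in\mathbb R,\quad E_j(t)\in\mathbb R^2. \tag{1}$$
The least such $k$ is its *rank*. Throughout, $X_*$ denotes a translation, which has no effect on $J$ or $H$. We always take a minimal representation. Then the $v_j$ and $E_j$ inherit the regularity of $X$.

### Known results

There are two known classes of flows of finite rank.

**Type S (affine flows with a shear).**
$$X=X_*(t)+A(t)\big(X_0+\tau(t)\,h(a)\,e\big),\qquad \tau(t)=\int_0^t\frac{dt'}{|A(t')e|^2}.$$
Here $A(t)\in SL_2(\mathbb R)$, $A(0)=\mathrm{Id}$, and $A^T\ddot A$ is symmetric. The vector $e$ is a unit vector, and $h$ is a real function with $dh\wedge d(X_0\cdot e^\perp)=0$. The rank is at most $3$. If $h=0$, we call the flow *affine*.

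**Type M (Monge–Ampère flows).**
$$X=X_*(t)+e^{i\beta t}\big(C_K(t)X_0+S_K(t)Y(a)\big).$$
Here $\beta,K\in\mathbb R$, and $C_K,S_K$ solve $\ddot y=-Ky$ with initial data $(1,0)$ and $(0,1)$. The matrix $DY(DX_0)^{-1}$ has trace $0$ and determinant $K$. Locally, in the coordinates $X_0$, this says that $Y=\nabla^\perp\psi$ with $\det D^2\psi=K$. The rank is at most $4$.

Direct substitution shows that these are flows. Kirchhoff's vortex is affine. Gerstner's wave and the Ptolemaic flows $e^{i\lambda_1t}F+e^{i\lambda_2t}\overline G$ of Abrashkin and Yakubovich [AY], with $F,G$ holomorphic and $\lambda_1\ne\lambda_2$, are of type M with $K>0$.

Completing work of Aleman and A. Constantin [AC], O. Constantin and Martín [CM, Theorems 3 and 4] proved that a flow with harmonic labelling is affine or, up to a translation, Ptolemaic. In particular, its rank is at most $4$. Martín and Tuomela [MT] studied the same time dependences without assuming harmonicity.

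The strongest previous result we know is due to Saleva and Tuomela [ST], who classified locally all flows of rank $k\le4$. Types S and M are their families, written in a uniform way. They left the general case open [ST, §3]:

> "It appears that for $k>4$ there really are no solutions but we could not find a sufficiently neat way to prove this."

### New results

Our main theorem settles this question for every $k$.

**Theorem A.** *Let $X$ be a flow of finite rank.*

1. *There is a dense open subset of $\Omega$, each point of which has a neighbourhood $U$ such that $X$ is of type S or of type M on all of $I\times U$.*
2. *If $X$ is real-analytic in the label, then $X$ is of type S or of type M on all of $I\times\Omega$. In particular, its rank is at most $4$.*

*Analyticity cannot be dropped in part 2: on a disc there are smooth flows of every rank $k\ge2$.*

For example, part 2 covers polynomial labellings of any given degree.

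The second theorem weakens the hypothesis of [CM] in a different direction. It does not assume finite rank.

**Theorem B.** *Let $\mathcal L=\sum c_{jk}(a)\partial_j\partial_k+\sum c_j(a)\partial_j$ be elliptic, with smooth real coefficients. Give $\Omega$ the complex structure defined by the principal part of $\mathcal L$. Let $X$ be a non-affine flow with $\mathcal LX(t,\cdot)=0$ for all $t$. Then $\mathcal L$ has no first-order part in isothermal coordinates, and*
$$X=X_*(t)+e^{i\lambda_1t}F+e^{i\lambda_2t}\overline G,$$
*where $F,G$ are holomorphic and $\lambda_1\neq\lambda_2$ are real.*

The case $\mathcal L=\Delta$ is the classification in [CM].

### Method

A flow of finite rank is a surface in a finite-dimensional space of trajectories. Its tangent planes lie in a linear section of a Grassmannian. The key step is that the real points of this section form a set of dimension at most two, whatever $k$ is (§3). This forces the flow to be of type S, of type M, or invariant under a spiral symmetry (§5). The spiral case is treated on a compact Riemann surface (§4).

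We use basic facts on projective varieties and compact Riemann surfaces, and the following two results.

**(C)** If $Y\subset\mathbb P^n(\mathbb C)$ is an irreducible projective variety and $\Lambda$ is a linear subspace of codimension less than $\dim Y$, then $Y\cap\Lambda$ is nonempty and connected [L, §3.3].

**(R)** The dimension $d$ of a real algebraic set equals the complex dimension of its complex Zariski closure. Outside a closed semialgebraic subset of dimension less than $d$, the set is a $d$-dimensional Nash submanifold [BCR, Chapters 2 and 3].

Here *Nash* means real-analytic and semialgebraic. Nash functions of one variable are algebraic functions.

## 2. Preliminaries

At a fixed time, $Z=X(t,a)$ is a local complex coordinate on $\Omega$. The $Z$-derivative of the velocity is $\frac12(\operatorname{div}+i\operatorname{curl})$. So the flow equations say exactly that
$$d\dot X=i\omega\,dX+\alpha\,d\overline X,$$
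where $\omega=H/(2J)$ is real and independent of $t$, and $\alpha=\alpha(t,a)$ is complex. Since $d\dot X$ is closed,
$$\alpha_Z=i\omega_{\bar Z}. \tag{2}$$
Replacing $X$ by $e^{-i\beta t}X$, with $\beta$ real, gives a flow with coefficients $\omega-\beta$ and $e^{-2i\beta t}\alpha$.

Let $\Pi_a$ be the real plane of functions $t\mapsto d_aX(t,\cdot)(y)$, $y\in\mathbb R^2$. It is the space of all solutions of
$$\dot\xi=i\omega(a)\xi+\alpha(t,a)\bar\xi. \tag{3}$$
Evaluation at any time maps $\Pi_a$ bijectively onto $\mathbb C$. Differentiating (3) gives
$$\ddot\xi=(|\alpha|^2-\omega^2)\xi+\dot\alpha\bar\xi. \tag{4}$$
For a basis $\xi_1,\xi_2$ of $\Pi_a$, the quantity $j=\xi_1\bar\xi_2-\xi_2\bar\xi_1$ is nonzero and independent of $t$, and
$$\dot\xi_1\bar\xi_2-\dot\xi_2\bar\xi_1=i\omega j,\qquad \xi_1\dot\xi_2-\xi_2\dot\xi_1=\alpha j. \tag{5}$$

On a subinterval of $I$, types S and M are defined with any base time in place of $0$. The next lemma shows that this choice does not matter.

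**Lemma 1.** *Consider a flow on the product of an interval and a connected open set $U$.*

(a) *The following are equivalent: (i) the flow is of type S; (ii) the planes $\Pi_a$ have a common nonzero element; (iii) $\alpha(t,\cdot)\in\operatorname{span}_{\mathbb C}(1,\omega)$ for every $t$.*

(b) *The flow is of type M with constants $\beta,K$ if and only if*
$$\dot\alpha=2i\beta\alpha,\qquad |\alpha|^2=(\omega-\beta)^2-K. \tag{6}$$

(c) *If $\omega$ and $|\alpha(t,\cdot)|$ are constant on $U$, then so is $\alpha(t,\cdot)$.*

(d) *Let $\beta\in\mathbb R$. If every element of $\Pi_a$ is $e^{i\beta t}$ times a polynomial, then these polynomials have degree at most $1$.*

*Proof.* (a) If (i) holds, $A(t)e$ is a common element.

Assume (ii), with common element $\xi$, normalized so that $e=\xi(0)$ is a unit vector. Put $\mathsf F=DX(DX_0)^{-1}$, fix $a_0$, and let $A=\mathsf F(\cdot,a_0)$. The flow equations at $a_0$ give the required conditions on $A$. Since $\mathsf Fe=\xi$ and $\det\mathsf F=1$, we have
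$$\mathsf Fe^\perp=Ae^\perp+r(t,a)\xi,\qquad r(0,a)=0.$$
Constancy of $H$ says that $\dot r|\xi|^2$ is a function $m(a)$ of the label alone. Hence
$$d(A^{-1}X-X_0)=\tau(t)\,m\,d(X_0\cdot e^\perp)\,e.$$
Taking one $t\ne0$ shows that $m\,d(X_0\cdot e^\perp)$ is an exact form $dh$. This gives (i).

If (ii) holds, then (3) gives $\alpha=(\dot\xi-i\omega\xi)/\bar\xi$, which is (iii).

Assume (iii). If $\omega$ is constant, equation (3) does not depend on $a$, and (ii) follows. Otherwise write $\alpha=\alpha_0(t)+\alpha_1(t)\omega$. Choose $a_0$ with $d\omega(a_0)\neq0$ and a nonzero $y\in\ker d\omega(a_0)$. Put $\xi=d_{a_0}X(y)$. At $a_0$ we have $\omega_Z\xi+\omega_{\bar Z}\bar\xi=0$, and (2) gives $\alpha_1\omega_Z=i\omega_{\bar Z}$. Thus $i\xi+\alpha_1\bar\xi=0$. So $\xi$ solves (3) for every $a$, which is (ii).

(b) After a rotation we may assume $\beta=0$. By (4), condition (6) is then equivalent to $d\ddot X=-K\,dX$. This means $X=X_*+C_KX_0+S_KY$ for some $Y$. With $M=DY(DX_0)^{-1}$, constancy of $J$ reads
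$$C_K^2+C_KS_K\operatorname{tr}M+S_K^2\det M=1=C_K^2+KS_K^2.$$
This forces $\operatorname{tr}M=0$ and $\det M=K$.

(c) By (2), $\alpha(t,\cdot)$ is antiholomorphic in $Z$, and it has constant modulus.

(d) Again assume $\beta=0$. By (5), $\alpha(\cdot,a)$ is a polynomial. If it were nonconstant, $|\alpha|^2\xi$ would have higher degree than every other term of (4). So $\alpha(\cdot,a)$ is constant, and $\ddot\xi$ is a constant multiple of $\xi$. For a polynomial this forces $\ddot\xi=0$. ∎

Call a space of functions on an open set $U$ *rigid* if no nonzero element vanishes on a nonempty open subset. Rigidity persists on smaller open sets.

**Lemma 2.** *Let $V$ be a finite-dimensional space of functions on an open set. Every nonempty open subset contains a ball $U$ such that $V|_U$ is rigid. In a rigid complex space of $C^1$ functions on an interval, the Wronskian of two independent elements is not identically zero.*

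*Proof.* Choose the ball $U$ to minimize $\dim V|_U$. For the second claim, two nonzero functions with vanishing Wronskian are proportional on a subinterval. By rigidity they are proportional everywhere. ∎

## 3. The dimension bound

Let $E$ be a rigid finite-dimensional complex space of $C^1$ functions on an open interval. Call a real plane $\operatorname{span}_{\mathbb R}(\xi_1,\xi_2)\subset E$ *admissible* if
$$\xi_1\bar\xi_2-\xi_2\bar\xi_1\qquad\text{and}\qquad\dot\xi_1\bar\xi_2-\dot\xi_2\bar\xi_1$$
are constant functions. These conditions are linear in the Plücker coordinates. So the admissible planes form a real algebraic set $\mathcal A\subset \mathrm{Gr}_{\mathbb R}(2,E)$. It is invariant under the rotations $\Pi\mapsto e^{i\theta}\Pi$.

**Proposition 3.** $\dim\mathcal A\le2$.

*Proof.* The map $\xi\mapsto(\xi,\bar\xi)$ identifies the complexification of the real space $E$ with $E\oplus\bar E$. Complex conjugation becomes $\iota(z,w)=(\bar w,\bar z)$. Real planes are the $\iota$-fixed points of $\mathrm{Gr}_{\mathbb C}(2,E\oplus\bar E)$.

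Suppose $\dim\mathcal A\ge3$. By (R), the Zariski closure of $\mathcal A$ has an irreducible component $Y$ with $\dim Y\geq3$. Since $\mathcal A\cap Y$ is Zariski dense in $Y$, we have $\iota Y=Y$.

For a plane in $Y$ with basis $(z_1,w_1),(z_2,w_2)$, the functions
$$j_0=z_1w_2-z_2w_1,\qquad j_1=\dot z_1w_2-\dot z_2w_1$$
are constant in $t$. Therefore $Y_0=Y\cap\{j_0=j_1=0\}$ is cut out of $Y$ by two linear equations in Plücker space. By (C), it is nonempty and connected. On $Y_0$ we also have
$$z_1\dot w_2-z_2\dot w_1=\partial_tj_0-j_1=0,$$
so $Y_0$ is $\iota$-invariant.

Take a plane in $Y_0$. If $z_1,z_2$ are independent, their Wronskian is nonzero on some interval. There $j_0=j_1=0$ forces $w_1=w_2=0$. By rigidity, the plane lies in $E\oplus0$. Likewise, if $w_1,w_2$ are independent, the plane lies in $0\oplus\bar E$. If both pairs are dependent, the plane has a basis $(z,0),(0,w)$. Then $zw\equiv0$ with $z,w\ne0$, which contradicts rigidity.

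Hence
$$Y_0\subset\mathrm{Gr}_{\mathbb C}(2,E\oplus0)\ \sqcup\ \mathrm{Gr}_{\mathbb C}(2,0\oplus\bar E).$$
These two disjoint closed sets are exchanged by $\iota$. Their union therefore has no nonempty connected $\iota$-invariant subset. This is a contradiction. ∎

## 4. A bilinear equation on a compact Riemann surface

Let $C$ be a compact connected Riemann surface and $\chi$ a meromorphic $1$-form on $C$. Let $\lambda=\kappa+i$ with $\kappa\in\mathbb R$. For meromorphic functions $f,g$, put
$$B(f,g)=\bar\lambda\,g\,df-\lambda f\,dg+fg\,\chi .$$

**Proposition 4.** *Let $V,W$ be finite-dimensional spaces of meromorphic functions on $C$, each of dimension at least $2$. Let $f(t)\in V$ and $g(t)\in W$ be $C^1$ curves, defined on an open interval, whose values on every subinterval span $V$ and $W$. Suppose that*
$$B(f,g)=\mu\neq0\qquad\text{and}\qquad B(\dot f,g)=\nu$$
*are independent of $t$.*

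(a) *If $\kappa\ne0$, there is $\sigma\in\mathbb C$ such that $e^{-\sigma t}f(t)$ and $e^{\sigma t}g(t)$ are polynomials in $t$.*

(b) *If $\kappa=0$, then $\dim V=2$.*

*Proof.* By the spanning hypothesis, a nonzero linear functional on $V$ vanishes at $f(t)$ only for a closed nowhere dense set of times. The same holds for $g$.

**(a)** Consider the projective variety
$$\{([\varphi],[\psi])\in\mathbb P(V)\times\mathbb P(W):B(\varphi,\psi)\in\mathbb C\mu\}.$$
One of its finitely many irreducible components, $N$, contains $([f(t)],[g(t)])$ for an interval of times. The projection of $N$ to $\mathbb P(W)$ has positive dimension.

Choose a linear functional $\ell$ on meromorphic forms with $\ell(\mu)=1$, and put $c=\ell\circ B$. Then $B=c\mu$ on $N$. The bilinear form $c$ defines a hyperplane in the Segre embedding, so it vanishes at some point $([\varphi],[\psi])\in N$. At such a point $B(\varphi,\psi)=0$, that is,
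$$\chi=\lambda\frac{d\psi}{\psi}-\bar\lambda\frac{d\varphi}{\varphi}.$$
Since $\lambda,\bar\lambda$ are independent over $\mathbb R$, the residues of $\chi$ determine the divisors of $\varphi$ and $\psi$. So $c$ has exactly one zero on $N$.

Divide $V$ by $\varphi$, $W$ by $\psi$, and $\mu,\nu$ by $\varphi\psi$. We may then assume that $\chi=0$ and that this zero is $([1],[1])$.

Choose a point of $C$ at which some element of $V$ has a pole, and a local coordinate $\zeta$ centred there. Let $p\ge1$ and $q\ge0$ be the largest pole orders at this point in $V$ and in $W$. Expand elements of $V$ and $W$ as
$$f=\sum_{j\ge0}f_j\zeta^{j-p},\qquad g=\sum_{k\ge0}g_k\zeta^{k-q}.$$
The coefficient of $\zeta^{n-p-q-1}d\zeta$ in $B(f,g)$ is
$$\sum_{j+k=n}r_{jk}f_jg_k,\qquad r_{jk}=\bar\lambda(j-p)-\lambda(k-q).$$
Note that $r_{jk}=0$ only for $(j,k)=(p,q)$. Write $\mu_n,\nu_n$ for the corresponding coefficients of $\mu,\nu$. The functionals $f_0,g_0$ are nonzero, so the constant $\mu_0=r_{00}f_0(t)g_0(t)$ is nonzero.

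We claim that $q\ge1$. On $N$ we have $r_{00}f_0g_0=c\mu_0$, so $g_0$ can vanish on $N$ only at $([1],[1])$. If $q=0$, it does not vanish there either. The projection of $N$ to $\mathbb P(W)$ would then be a positive-dimensional projective variety missing a hyperplane, which is impossible.

Thus $p,q\geq1$, and $r_{n0},r_{0n}\neq0$ for every $n$.

The leading coefficients give $\dot f_0/f_0=-\dot g_0/g_0=\nu_0/\mu_0=:\sigma$. Replace $f,g,\nu$ by $e^{-\sigma t}f$, $e^{\sigma t}g$, $\nu-\sigma\mu$. Now $f_0,g_0$ are nonzero constants. For $n\ge1$, the equations $B(\dot f,g)=\nu$ and $B(f,\dot g)=-\nu$ give
$$r_{n0}\,g_0\dot f_n=\nu_n-\sum_{0<j<n}r_{j,n-j}\dot f_jg_{n-j},\qquad
r_{0n}\,f_0\dot g_n=-\nu_n-\sum_{0<j<n}r_{j,n-j}f_j\dot g_{n-j}.$$
By induction, all $f_n(t)$ and $g_n(t)$ are polynomials. Laurent coefficients span the dual spaces of $V$ and $W$, so $f$ and $g$ are polynomials in $t$.

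**(b)** On a small disc in $C$, choose a holomorphic function $\rho$ without zeros such that $\chi=-i\,d\rho/\rho$. There $B(f,g)=-i\rho^{-1}d(\rho fg)$. Hence
$$\rho fg=h+c(t),\qquad \rho\dot fg=m+n(t), \tag{7}$$
where $h,m$ are independent of $t$, the function $h$ is nonconstant, and $c(t),n(t)\in\mathbb C$.

Let $\Sigma\subset C$ be any finite set containing all poles of elements of $V$ and $W$. Call a time $t$ *good* if, at each point of $\Sigma$, the order of $f(t)$ is the least order occurring in $V$. Good times form a dense open set. At a good time, the zero divisor $D(t)$ of $f(t)$ on $C\setminus\Sigma$ is nonzero. Indeed, otherwise every element of $V/f(t)$ would be holomorphic on $C$, and $\dim V$ would be $1$.

Fix $t_0$ and include the zeros of $f(t_0)g(t_0)$ in $\Sigma$. Then $f(t)g(t)\ne f(t_0)g(t_0)$ at good times, so $c$ is nonconstant. The identity
$$\rho\,\big(f(t)g(t)-f(t_0)g(t_0)\big)=c(t)-c(t_0)$$
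shows that $\rho$ extends meromorphically to $C$. By (7), so do $h$ and $m$, and (7) holds on $C$.

Let $C'$ be the compact Riemann surface with function field $\mathbb C(h,m)$, and let $\pi:C\to C'$ be the natural map. The pair $(h,m)$ is injective on $C'$ outside a finite set. Enlarge $\Sigma$ to contain the preimage of that set and all zeros and poles of $\rho$ and $dh$. Restrict to an interval of good times on which $\dot c\ne0$.

Let $x$ be a point of $D(t)$. Since $dh(x)\neq0$, it is a simple zero of $f(t)$. The first equation in (7) and its time derivative give
$$h(x)=-c(t),\qquad (\rho\dot fg)(x)=\dot c(t)\ne0 .$$
Hence $m(x)=\dot c(t)-n(t)$. So $D(t)$ lies in a single fibre of $\pi$.

The function $\dot f/f$ has no poles in $\Sigma$, because $\dot f\in V$ and $t$ is good. Its polar divisor is therefore exactly $D(t)$, and all its poles are simple. But
$$\frac{\dot f}{f}=\frac{m+n(t)}{h+c(t)}$$
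is the pullback of a function on $C'$. That function consequently has exactly one pole $P(t)$, and this pole is simple. It follows that $C'\cong\mathbb P^1$ and $D(t)=\pi^*P(t)$.

Fix a time $t_1$ in our interval. The divisor of $f(t)/f(t_1)$ is $\pi^*(P(t)-P(t_1))$. So $f(t)/f(t_1)$ is the pullback of a function on $\mathbb P^1$ with at most a simple pole at $P(t_1)$ and no other poles. Such functions form a two-dimensional space. Hence $\dim V=2$. ∎

## 5. The local classification

**Proposition 5.** *A flow of finite rank is of type S or M on some nonempty open subset $I'\times U$ of its domain.*

*Proof.* Subtract $X_*$, and let $E$ be the complex span of the functions $E_j$ in (1). By Lemma 2, we may restrict time to an open interval $I'$ on which $E$ is rigid.

The map $\Phi(a)=X(\cdot,a)$ is an immersion into $E$ with tangent planes $\Pi_a$. By (5), its Gauss map $\gamma(a)=\Pi_a$ takes values in $\mathcal A$. Restrict to a connected open set $U$ on which $\gamma$ has constant rank. We shrink $U$ further whenever convenient.

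### Case 1: $\gamma$ has rank 0

The flow is of type S by Lemma 1(a).

### Case 2: $\gamma$ has rank 1

Choose coordinates $(s,b)$ on a rectangle so that $\Pi_a=\Pi(s)$. Put $z(s)=\Phi_b(s,b_0)\ne0$. Both $z$ and $z'=\partial_b\Phi_s$ lie in $\Pi(s)$. If they are everywhere dependent over $\mathbb R$, the line $\mathbb Rz(s)$ is constant, and the flow is of type S.

Otherwise $z,z'$ form a basis of $\Pi(s)$ on a subinterval. We exclude this by the classical argument for the finiteness of the Wronski map (cf. [EH]).

Write $z=x(t,s)+iy(t,s)$. The Wronskian $\mu(s)=xy_s-yx_s$ is independent of $t$ and has no zeros. Let $V$ be the complex span of all $x(t,\cdot)$ and $y(t,\cdot)$. It is finite-dimensional, and we shrink the $s$-interval so that it is rigid.

The planes in $V$ whose Wronskian lies in $\mathbb C\mu$ form a projective variety. By Lemma 2, each of these Wronskians is a nonzero multiple of $\mu$. So the variety misses the Plücker hyperplane on which the Wronskian vanishes at a fixed point $s_0$. It is therefore finite.

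By continuity, $\operatorname{span}(x(t,\cdot),y(t,\cdot))$ is independent of $t$. Thus
$$z(t,s)=\xi_1(t)x(t_0,s)+\xi_2(t)y(t_0,s)$$
for some functions $\xi_1,\xi_2$. Then $\Pi(s)=\operatorname{span}_{\mathbb R}(\xi_1,\xi_2)$ is constant, contradicting rank $1$.

### Case 3: $\gamma$ has rank 2

If $i\Pi_a=\Pi_a$, then (3) gives $\alpha(\cdot,a)=0$. If this held throughout $U$, then $\omega$ would be constant by (2), and $\gamma$ would be constant. So we may assume that
$$L_a=\Pi_a+i\Pi_a$$
has complex dimension $2$ for all $a\in U$. In particular, the rotation orbit through $\Pi_a$ has nonzero velocity.

By Proposition 3 and (R), we may assume that $\gamma$ is a diffeomorphism onto an open subset of $\mathcal A$ along which $\mathcal A$ is a Nash surface. Choose a Nash arc $\Pi(s)$ in $\gamma(U)$ transverse to the rotation orbits. Since rotations preserve $\mathcal A$, we obtain smooth coordinates $(\theta,s)$ on a smaller $U$, ranging over a rectangle, in which
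$$\Pi_a=e^{i\theta}\Pi(s),\qquad L_a=L(s). \tag{8}$$
Either $L(s)$ is constant, or we may assume that its derivative has no zeros.

### Case 3a: $L(s)=L$ is constant

Let $R(t)\not\equiv0$ be the Wronskian of a basis of $L$. By (5), $\alpha(t,a)=q(a)R(t)$ for some function $q$. By (3), each complex-linear operator $\partial_t-i\omega(a)$ maps $L$ into $R\bar L$.

Suppose $\omega$ is constant. Define an antilinear map $T:L\to L$ by
$$\dot\xi-i\omega\xi=R\,\overline{T\xi}.$$
It is well defined by rigidity, and it does not depend on $a$. On $\Pi_a$ we have $T\xi=\overline{q(a)}\,\xi$, so $T^2=|q(a)|^2\,\mathrm{Id}$. Hence $|q|$ is constant. By Lemma 1(c), equation (3) is independent of $a$, contradicting rank $2$.

So $\omega$ takes two different values. Subtracting the corresponding operators gives $L\subset R\bar L$, and equality holds by dimension. Therefore $\partial_t$ maps $L$ to itself. By the Cayley–Hamilton theorem, there are constants $\sigma,\delta$ with $\ddot\xi=\sigma\dot\xi-\delta\xi$ on $L$. Comparison with (3) and (4) gives
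$$\dot\alpha=\sigma\alpha,\qquad |\alpha|^2-\omega^2=i\sigma\omega-\delta .$$
As $\omega$ takes two real values, $i\sigma$ and $\delta$ are real. This is (6), with $\sigma=2i\beta$ and $K=\beta^2+\delta$. The flow is of type M.

### Case 3b: the derivative of $L(s)$ has no zeros

We show that this case does not occur.

*Step 1: spiral symmetry.* By (8), $e^{-i\theta}\Phi_\theta$ and $e^{-i\theta}\Phi_s$ lie in $\Pi(s)$. Differentiating in $\theta$ gives
$$\Phi_{\theta\theta}-i\Phi_\theta\in\Pi_a,\qquad \Phi_{\theta s}-i\Phi_s\in\Pi_a. \tag{9}$$
In particular $\partial_s\Phi_\theta\in L(s)$. So $\Phi_\theta$ spans the kernel of the nonzero complex-linear map $L'(s):L(s)\to E/L(s)$. This kernel does not depend on $\theta$, so $\Phi_{\theta\theta}\in\mathbb C\Phi_\theta$.

The vectors $\Phi_\theta,\Phi_s$ are independent over $\mathbb C$. Thus (9) yields
$$\Phi_{\theta\theta}=(\kappa+i)\Phi_\theta,\qquad \Phi_{\theta s}=(\kappa_1+i)\Phi_s+\kappa_2\Phi_\theta$$
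with real functions $\kappa,\kappa_1,\kappa_2$. Equating the two expressions for $\Phi_{\theta\theta s}$ gives
$$(\kappa-\kappa_1)\Phi_{\theta s}=(\partial_\theta\kappa_1)\Phi_s+\big(\partial_\theta\kappa_2+\kappa_2(\kappa+i)-\partial_s\kappa\big)\Phi_\theta .$$
The imaginary and real parts of the coefficient of $\Phi_s$ give $\kappa_1=\kappa$ and $\partial_\theta\kappa=0$. Those of the coefficient of $\Phi_\theta$ then give $\kappa_2=0$ and $\partial_s\kappa=0$.

So $\lambda=\kappa+i$ is constant, and so is $\Phi_\theta-\lambda\Phi$. After a translation,
$$\Phi=e^{\lambda\theta}z(s),\qquad \Pi(s)=\operatorname{span}_{\mathbb R}(\lambda z,z').$$

*Step 2: algebraicity.* The line $\mathbb Cz(s)=\ker L'(s)$ is a Nash function of $s$. So locally $z=\phi(s)f(s)$, where $f$ is an $E$-valued Nash function and $\phi$ is a smooth complex function without zeros. The vectors $f,f'$ form a basis of $L(s)$. Put
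$$\chi_0=\bar\lambda\,\frac{\phi'}{\phi}-\lambda\,\frac{\bar\phi'}{\bar\phi} .$$

The antilinear involution $T_s$ of $L(s)$ that fixes $\Pi(s)$ pointwise is Nash in $s$. Since it fixes $\lambda\phi f$ and $(\phi f)'$,
$$T_sf=\frac{\lambda\phi}{\bar\lambda\bar\phi}\,f,\qquad T_sf'=\frac{\phi}{\bar\phi}\Big(f'+\frac{\chi_0}{\bar\lambda}f\Big).$$
Thus $\chi_0/\bar\lambda$ is a quotient of two matrix entries of $T_s$, and $\chi_0$ is Nash.

Let $g=\bar f$. The functions $s$, $\chi_0$ and the coordinates of $f$ and $g$ generate a finite extension of $\mathbb C(s)$. Let $C$ be its compact Riemann surface, and put $\chi=\chi_0\,ds$.

Let $V$ and $W$ be the spans of the meromorphic functions $f(t,\cdot)$ and $g(t,\cdot)$. They have the same finite dimension. By rigidity of $E$, the times in any subinterval suffice to span them. Moreover $\dim V\ge3$, since otherwise all $f(s)$ would lie in one complex plane in $E$, and $L(s)$ would be constant.

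*Step 3: contradiction.* For $X=e^{\lambda\theta}\phi f$, and with $B$ as in §4, we compute
$$(X_s\overline X_\theta-X_\theta\overline X_s)\,ds=e^{2\kappa\theta}|\phi|^2B(f,g),$$
$$(\dot X_s\overline X_\theta-\dot X_\theta\overline X_s)\,ds=e^{2\kappa\theta}|\phi|^2B(\dot f,g).$$
Both left sides are independent of $t$, and the first is nonzero. So Proposition 4 applies.

Part (b) excludes $\kappa=0$. By part (a), $e^{-\sigma t}f$ and $e^{\sigma t}\bar f$ are polynomials in $t$. Then $e^{(\sigma+\bar\sigma)t}$ is a rational function, so $\sigma=i\beta$ with $\beta$ real. Every element of $L(s)=\operatorname{span}_{\mathbb C}(f,f')$ is therefore $e^{i\beta t}$ times a polynomial. By Lemma 1(d),
$$L(s)=\operatorname{span}_{\mathbb C}(e^{i\beta t},\,te^{i\beta t}).$$
This is independent of $s$, a contradiction. ∎

## 6. Proof of Theorem A

Let $\mathcal W$ be the complex span of $1,\omega,\omega^2$ and of the functions
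$$\alpha(t,\cdot),\qquad\dot\alpha(t,\cdot),\qquad|\alpha(t,\cdot)|^2\qquad(t\in I).$$
By (1) and (5), $\alpha(t,\cdot)$ and $\dot\alpha(t,\cdot)$ are linear combinations of the functions $\det(\nabla v_j,\nabla v_l)/J$. So $\mathcal W$ is finite-dimensional.

By Lemma 2, the union of the discs on which $\mathcal W$ is rigid is dense in $\Omega$. In the analytic case $\mathcal W$ is rigid on $\Omega$ itself. Both parts of the theorem therefore follow from the next claim.

**Claim.** *If $U$ is connected and open and $\mathcal W|_U$ is rigid, then $X$ is of type S or M on $I\times U$.*

By Proposition 5, every subinterval of $I$ contains an open interval $I'$ such that $X$ is of type S or M on $I'\times U'$, for some disc $U'\subset U$. The criteria in Lemma 1(a)(iii) and (b) are linear relations in $\mathcal W$, so they extend from $U'$ to $U$. Call $I'$ an S-interval or an M-interval accordingly.

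Let
$$I_S=\{t\in I:\alpha(t,\cdot)\in\operatorname{span}_{\mathbb C}(1,\omega)\text{ on }U\}.$$
This set is closed in $I$ and contains all S-intervals. If $I_S=I$, the flow is of type S by Lemma 1(a).

Otherwise let $I_1$ be a component of $I\setminus I_S$. The M-intervals contained in $I_1$ have dense union in $I_1$. By (6) and Lemma 1(c), $\omega$ is nonconstant on $U$, since otherwise these intervals would lie in $I_S$.

On each M-interval we have $\partial_t|\alpha|^2=0$. By continuity this holds throughout $I_1$. Since $\omega$ is nonconstant, the identity $|\alpha|^2=(\omega-\beta)^2-K$ determines $\beta$ and $K$. So these constants are the same for all M-intervals in $I_1$. By continuity, (6) holds on the closure of $I_1$ in $I$.

On that closure,
$$\alpha(t,\cdot)=e^{2i\beta(t-t_1)}\alpha(t_1,\cdot)$$
for a fixed $t_1\in I_1$. So the closure does not meet $I_S$. Hence $I_1$ is both open and closed in $I$, and $I_1=I$. The flow is of type M by Lemma 1(b). This proves the claim.

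**Smooth flows of every rank.** Let $\Omega$ be the unit disc and $A(t)=\operatorname{diag}(e^t,e^{-t})$. For $n\geq0$, choose $e_j=(\cos\vartheta_j,\sin\vartheta_j)$, $1\le j\le n$, with distinct $\vartheta_j\in(0,\pi/2)$. Let $\eta$ be a smooth real function vanishing exactly on $(-\infty,1-\varepsilon]$, and put $h_j(a)=\eta(a\cdot e_j^\perp)$. For small $\varepsilon>0$, the $h_j$ have disjoint supports in the closed disc. Set
$$X(t,a)=A(t)\Big(a+\sum_{j=1}^n\tau_j(t)h_j(a)e_j\Big),\qquad \tau_j(t)=\int_0^t\frac{dt'}{|A(t')e_j|^2}.$$
Near each label this is of type S, so it is a flow. It is also globally injective for small $|t|$, being $C^1$-close to the identity on a convex set.

The functions $1,a_1,a_2,h_1,\dots,h_n$ are linearly independent. The functions
$$\dot\tau_j=(e^{2t}\cos^2\vartheta_j+e^{-2t}\sin^2\vartheta_j)^{-1}$$
have disjoint nonempty sets of complex poles. Hence the two columns of $A$ and the functions $\tau_jAe_j$ are linearly independent over $\mathbb R$. The rank is exactly $n+2$. ∎

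## 7. Proof of Theorem B

In a local isothermal coordinate $u$, the operator $\mathcal L$ is a nonvanishing multiple of
$$\partial_u\partial_{\bar u}-b\,\partial_u-\bar b\,\partial_{\bar u},$$
with $b$ independent of $t$. Write $X=x+iy$ and $p=(x_u,y_u)\in\mathbb C^2$. Then $p,\bar p$ form a basis of $\mathbb C^2$, and
$$p_{\bar u}=\bar p_u=bp+\bar b\bar p,\qquad p_u=\Gamma p+P\bar p \tag{10}$$
for some functions $\Gamma,P$.

Using the complex-bilinear dot product, put
$$D=\det(p,\bar p),\qquad g=\bar p\cdot\bar p,\qquad m=p\cdot\bar p>0.$$
Then $m^2=|g|^2+|D|^2$, and (10) gives
$$g_u=2bm+2\bar bg,\qquad g_{\bar u}=2\bar\Gamma g+2\bar Pm. \tag{11}$$

The flow equations say that $D\neq0$ is independent of $t$ and that
$$\dot p\cdot\bar p-p\cdot\dot{\bar p}=2\omega D.$$
Since $D_u=(\Gamma+\bar b)D$, the function $\Gamma$ is independent of $t$. Differentiating the last displayed equation in $u$ and using (10) now gives
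$$\dot P\,g=2D\,\omega_u. \tag{12}$$
Finally, comparing coefficients in $(p_u)_{\bar u}=(p_{\bar u})_u$ gives
$$|P|^2=b_u+|b|^2-\Gamma_{\bar u},\qquad P_{\bar u}+(\bar\Gamma-b)P=(\bar b)_u+\bar b^2-\Gamma\bar b .$$
Consequently
$$\partial_t|P|^2=0,\qquad \dot P_{\bar u}=(b-\bar\Gamma)\dot P. \tag{13}$$

*Step 1: the set where $d\omega\ne0$ is dense.* Suppose $\omega$ is constant on a coordinate disc. On the open set of $(t,u)$ where $\dot P\neq0$, equation (12) gives $g=0$, and then (11) gives $P=0$. So that set is empty.

Thus all coefficients in (10) are independent of $t$ on the disc. The system (10) expresses all second derivatives of a real solution in terms of its first derivatives. Its space of real solutions therefore has dimension at most $3$, and is spanned by $1$ and the two components of $X_0$.

Hence $X=X_*(t)+A(t)X_0$ on the disc. A solution of $\mathcal Lv=0$ that vanishes on a disc vanishes on all of $\Omega$ [Ar]. So $X$ is affine on $\Omega$, contrary to hypothesis.

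*Step 2: $b=0$.* Work on a coordinate disc where $d\omega\ne0$. By (12) and (13), none of $\dot P$, $g$, $P$ vanishes, and $g_{\bar u}/g$ is independent of $t$.

By (11), $\bar Pm/g$ is independent of $t$, and hence so is $m/|g|$. Since $m^2=|g|^2+|D|^2$ with $D\neq0$, both $m$ and $|g|$ are independent of $t$. By (12), so is $|\dot P|$. Therefore
$$P=P_0(u)e^{in(u)t},\qquad g=g_0(u)e^{-in(u)t},$$
with $n$ real and nowhere zero.

Since $g_{\bar u}/g$ is independent of $t$, we have $n_{\bar u}=0$. So $n$ is constant. The first equation in (11) becomes
$$2bm=e^{-int}\big((g_0)_u-2\bar bg_0\big).$$
The left side is independent of $t$, so $b=0$. By Step 1 and continuity, in every isothermal chart $b=0$ and $m$ is independent of $t$.

*Step 3: the form of $X$.* Both $|X_u|^2+|X_{\bar u}|^2=2m$ and the Jacobian $|X_u|^2-|X_{\bar u}|^2$ are independent of $t$. Hence so are $|X_u|$ and $|X_{\bar u}|$.

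Since $b=0$, the form $\partial X$ is holomorphic and $\bar\partial X$ is antiholomorphic. Neither vanishes identically, because $\bar g=X_u\overline{X_{\bar u}}$. Therefore
$$\partial X=e^{i\phi_1(t)}\partial X_0,\qquad\bar\partial X=e^{i\phi_2(t)}\bar\partial X_0,$$
with real $\phi_j$ and $\phi_j(0)=0$. It follows that
$$\omega=\dot\phi_2+(\dot\phi_1-\dot\phi_2)\frac{|X_u|^2}{|X_u|^2-|X_{\bar u}|^2}.$$
Since $\omega$ is nonconstant and independent of $t$, the derivatives $\dot\phi_j$ are distinct constants $\lambda_j$. Put
$$F=\frac{\dot X(0,\cdot)-i\lambda_2X_0}{i(\lambda_1-\lambda_2)},\qquad\overline G=X_0-F.$$
Then $dF=\partial X_0$ and $d\overline G=\bar\partial X_0$. So $F$ and $G$ are holomorphic, and $X$ has the stated form. ∎

## References

[AY] A. A. Abrashkin and E. I. Yakubovich, *Planar rotational flows of an ideal fluid*, Soviet Phys. Dokl. 29 (1984), 370–371.

[AC] A. Aleman and A. Constantin, *Harmonic maps and ideal fluid flows*, Arch. Ration. Mech. Anal. 204 (2012), 479–513.

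[Ar] N. Aronszajn, *A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order*, J. Math. Pures Appl. 36 (1957), 235–249.

[BCR] J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

[CM] O. Constantin and M. J. Martín, *A harmonic maps approach to fluid flows*, Math. Ann. 369 (2017), 1–16; arXiv:1604.02637.

[EH] D. Eisenbud and J. Harris, *Divisors on general curves and cuspidal rational curves*, Invent. Math. 74 (1983), 371–418.

[L] R. Lazarsfeld, *Positivity in Algebraic Geometry I*, Springer, 2004.

[MT] M. J. Martín and J. Tuomela, *2D incompressible Euler equations: new explicit solutions*, arXiv:1810.01475.

[ST] T. Saleva and J. Tuomela, *On the explicit solutions of separation of variables type for the incompressible 2D Euler equations*, arXiv:2006.12342.
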